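\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Frac}{Frac}

\title{Centers of generic crossed products via Schanuel's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\FF(G)$ be the center of the generic $G$-crossed product over a field
$\FF$ of characteristic zero with enough roots of unity. David proved that for
$G=C_n\rtimes C_m$ with $\gcd(n,m)=1$ this field is retract rational, and that
its stable isomorphism class does not change when the kernel of the action of
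$C_m$ is factored out. He also proved that $\FF(H\times K)$ is stably isomorphic
to the fraction field of $\FF(H)\otimes\FF(K)$ when $H$ and $K$ have coprime
orders. We give short and elementary proofs of these theorems. Both stable
isomorphisms come from one identity between augmentation lattices, which is
Schanuel's lemma applied to the Chinese remainder theorem.
\end{abstract}

\maketitle

\section{Introduction}

Many questions about Brauer groups can be tested on a single algebra. The
generic division algebra of degree $n$ specializes to every central simple
algebra of that degree, and rationality properties of its center $Z_n$ have
consequences for all of them (see \cite{SaltmanLectures}). Procesi
\cite{Procesi} described $Z_n$ as the invariant field of an $S_n$-lattice. It
is rational for $n\leq4$ \cite{Procesi,Formanek3,Formanek4} and stably rational
for $n=5,7$ \cite{BL}, and a recent preprint of Belmans \cite{Belmans} proves
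rationality for $n=5$. Katsylo \cite{Katsylo}, Schofield \cite{Schofield} and
Saltman \cite{SaltmanNote} reduced the problem of stable rationality to prime
power degrees.

Crossed products with a given finite group $G$ also have a generic object,
constructed by Snider \cite{Snider}, Rosset \cite{Rosset} and Saltman
\cite{SaltmanRetract}. Write $\FF(G)$ for its center over a field $\FF$ of
characteristic zero. Snider proved stable rationality for the Klein four group
and, given roots of unity, for dihedral groups of twice odd order. Saltman
obtained retract rationality over a suitable extension of the base field when
all Sylow subgroups of $G$ are cyclic. Such a group is a semidirect product of
two cyclic groups of coprime orders, and the main theorem of David \cite{David}
is the following.

\begin{thm}\label{thm:main}
Let $G=C_n\rtimes C_m$ with $\gcd(n,m)=1$, and suppose that $\FF$ contains a
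primitive $nm$-th root of unity.
\begin{enumerate}
\item $\FF(G)$ is retract rational over $\FF$.
\item $\FF(G)$ is stably isomorphic to $\FF(G/K)$ over $\FF$, where
$K=Z(G)\cap C_m$ is the kernel of the action of $C_m$ on $C_n$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:dihedral}
If moreover $m$ is even and a generator of $C_m$ inverts $C_n$, then $\FF(G)$
is stably rational over $\FF$.
\end{cor}

The second theorem of \cite{David} concerns direct products.

\begin{thm}\label{thm:product}
If $H$ and $K$ are finite groups of coprime orders, then $\FF(H\times K)$ is
stably isomorphic over $\FF$ to the fraction field of $\FF(H)\otimes_\FF\FF(K)$.
\end{thm}

\begin{cor}\label{cor:klein}
If $n$ is odd and $\FF$ contains a primitive $n$-th root of unity, then
$\FF(C_2\times C_{2n})$ is stably rational over $\FF$.
\end{cor}

The only earlier proofs we know are those of \cite{David}, which use three
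different methods. Theorem \ref{thm:main}(1) is deduced there from Saltman's
theorems on generic Galois extensions and on tori
\cite{SaltmanGeneric,SaltmanRetract}, together with Kang's transitivity theorem
\cite{Kang}. Theorem \ref{thm:main}(2) rests on Tate cohomology, flasque
classes, and a computation of the relations among certain flows on a Cayley
graph. Theorem \ref{thm:product} is proved with a tower of generic splitting
fields.

The purpose of this paper is to prove both theorems without these tools. Let
$I_X$ be the augmentation lattice of a finite $G$-set $X$. When $|X|$ and $|Y|$
are coprime, a few lines show that
\begin{equation}\label{eq:key}
I_{X\times Y}\oplus\ZZ\oplus\ZZ X\oplus\ZZ Y\;\cong\;
I_X\oplus I_Y\oplus\ZZ^2\oplus\ZZ[X\times Y].
\end{equation}
Theorems \ref{thm:main}(2) and \ref{thm:product} follow by writing the $G$-set
$G$ as such a product. For Theorem \ref{thm:main}(1) we place a rational
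extension of $\FF$ between $\FF(G)$ and a rational extension of $\FF(G)$, and
then specialize the variables. The only outside results in the proofs of the two
theorems are Galois descent for vector spaces and the existence of Euler
circuits. Theorem \ref{thm:product} needs no roots of unity, and in Theorem
\ref{thm:main}(2) the group $C_n$ may be replaced by any group of order prime
to $m$.

We know of no reference for \eqref{eq:key}, but it has close relatives. It is a
lattice version of primary decomposition in the Brauer group, the idea behind
\cite{Katsylo,Schofield,SaltmanNote}. Gruenberg and Roggenkamp \cite{GR} studied
direct sum decompositions of $I_G$ itself. The closest recent work is that of
Florence, Hoshi and Yamasaki \cite{FHY}, who show that stable and retract
rationality of norm one tori pass to tensor products of \'etale algebras of
coprime degrees; the character lattices of these tori are the duals of the
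$I_X$. The description of the center by flows, the passage to the $G$-set
$G/C_m$, and the use of invertibility of the flow lattice are taken from
\cite{David}. We prove everything that we need about them.

Section \ref{sec:generic} identifies $\FF(G)$ with the invariant field of a
lattice, and Section \ref{sec:lattices} collects standard lemmas. The identity
\eqref{eq:key} is proved in Section \ref{sec:coprime}, and the theorems and
their corollaries in Section \ref{sec:center}.

\section{Generic crossed products}\label{sec:generic}

Throughout, groups acting on fields are finite and fix $\FF$. A
\emph{$G$-lattice} is a $\ZZ G$-module that is free of finite rank over $\ZZ$.
It is a \emph{permutation lattice} if $G$ permutes some basis. For a nonempty
finite $G$-set $X$, let $\varepsilon\colon\ZZ X\to\ZZ$ be the sum of the
coefficients and put $I_X=\ker\varepsilon$. If $G$ acts on a field $\LL$ and $M$
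is a $G$-lattice, then $G$ acts on the group algebra $\LL[M]$ by
$g(ax^u)=g(a)x^{gu}$, and hence on its fraction field $\LL(M)$. We use freely
that $(\Frac S)^G=\Frac(S^G)$ for a finite group acting on a domain $S$.

We follow the construction of \cite{David}. Fix $k\geq1$ and take independent
variables $x^{(i)}_{g,h}$, where $g,h\in G$ and $1\leq i\leq k$. Let $R$ be the
unital $\FF$-algebra generated by the matrices
\[
X_{g,i}=\sum_{h\in G}x^{(i)}_{h,hg}E_{h,hg},
\]
where the $E_{g,h}$ are matrix units indexed by $G$. The \emph{generic
$G$-crossed product} is obtained from $R$ by inverting the nonzero central
elements, and $\FF(G)$ is its center.

View $x^{(i)}_{g,h}$ as a directed edge from $g$ to $h$. The group permutes the
edges freely by left translation, so they span a free $\ZZ G$-module $P_G$, and
the variables generate the field $\FF(P_G)$. Sending each edge from $g$ to $h$ to
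$h-g$ gives an exact sequence
\begin{equation}\label{eq:flows}
0\to M_G\to P_G\to I_G\to0 .
\end{equation}
The elements of $M_G$ are the \emph{flows} on the graph. This lattice is
faithful, because it contains the loops.

\begin{prop}[\cite{David}]\label{prop:center}
$\FF(G)\cong\FF(M_G)^G$.
\end{prop}

\begin{proof}
Identify $a\in\FF(P_G)$ with the diagonal matrix $\sum_h h(a)E_{h,h}$, and put
$U_g=\sum_hE_{h,hg}$. Then $U_ga=g(a)U_g$, $U_gU_h=U_{gh}$ and
$X_{g,i}=x^{(i)}_{e,g}U_g$. Hence $R=\bigoplus_gR_gU_g$, where $R_g$ is spanned
by the monomials of the directed walks from $e$ to $g$. In particular
$R_e\subseteq\FF[M_G]$. An element of $R$ that commutes with
$X_{e,1}=x^{(1)}_{e,e}$ lies in $R_e$, and an element of $R_e$ commutes with
$X_{g,i}$ exactly when $g$ fixes it. Thus $Z(R)=R_e\cap\FF[M_G]^G$. This ring
consists of scalar matrices, so $\FF(G)=\Frac Z(R)$.

By Euler's theorem, a flow that is positive on every edge counts the edges of
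some closed walk at $e$. Let $c$ be the product of all the variables. It follows
that $c\in Z(R)$, and that for each $f\in\FF[M_G]$ we have $c^jf\in R_e$ for
large $j$. Therefore $Z(R)\subseteq\FF[M_G]^G\subseteq Z(R)[c^{-1}]$, and we
pass to fraction fields.
\end{proof}

\section{$G$-lattices and their invariant fields}\label{sec:lattices}

An extension is \emph{rational} if it is finitely generated and purely
transcendental. Two extensions of $\FF$ are \emph{stably isomorphic}, written
$\approx$, if they have $\FF$-isomorphic rational extensions. A field
$\EE\approx\FF$ is \emph{stably rational}. A field $\EE$ is \emph{retract
rational} over $\FF$ if $\EE=\Frac S$ for an $\FF$-algebra $S$ whose identity map
factors through an $\FF$-algebra of the form $\FF[x_1,\dots,x_d][s^{-1}]$.

The lemmas of this section are standard. For the first two, compare
\cite{EM73,Lenstra}.

\begin{lem}\label{lem:descent}
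Let $G$ act on a rational function field $\LL(z_1,\dots,z_d)$, preserving $\LL$
and $\LL z_1+\dots+\LL z_d$. If $G$ is faithful on $\LL$, then
$\LL(z_1,\dots,z_d)^G$ is rational over $\LL^G$.
\end{lem}

\begin{proof}
By Galois descent \cite[Lemma 2.3.8]{GS}, an $\LL$-vector space with a
semilinear action of $G=\operatorname{Gal}(\LL/\LL^G)$ has a basis of invariant
vectors. If $w_1,\dots,w_d$ is such a basis of $\sum\LL z_j$, then the invariant
field is $\LL^G(w_1,\dots,w_d)$.
\end{proof}

Call a finite, possibly empty, set $v$ of variables \emph{linear} if $G$ acts
linearly on its $\FF$-span. Given a $G$-lattice $I$, choose an exact sequence
$0\to M\to P\to I\to0$ with $P$ a permutation lattice, and choose linear
variables $v$ such that $G$ is faithful on $\FF(M)(v)$. Put
\[
\FF_G(I)=\FF(M)(v)^G .
\]

\begin{lem}\label{lem:choices}
Up to stable isomorphism, $\FF_G(I)$ does not depend on the choices. Moreover
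$\FF_G(I\oplus Q)\approx\FF_G(I)$ for every permutation lattice $Q$.
\end{lem}

\begin{proof}
Let $M',P',v'$ be a second choice. The fiber product $W=P\times_IP'$ contains
$M$, with quotient $P'$. Lift a permuted basis of $P'$ to elements $w_j\in W$.
Then $\FF(W)(v,v')$ is the rational function field over $\LL=\FF(M)(v)$ in the
$x^{w_j}$ and $v'$, and $G$ permutes the lines $\LL x^{w_j}$. By Lemma
\ref{lem:descent}, $\FF(W)(v,v')^G$ is rational over $\FF(M)(v)^G$. By symmetry
it is rational over $\FF(M')(v')^G$. For the last claim, note that
$P\oplus Q\to I\oplus Q$ again has kernel $M$.
\end{proof}

In this notation, Proposition \ref{prop:center} gives $\FF(G)\approx\FF_G(I_G)$
for every $k$. For a cyclic group $C=\langle\gamma\rangle$, multiplication by
$\gamma-1$ gives the smaller exact sequence
\begin{equation}\label{eq:cyclic}
0\to\ZZ\to\ZZ C\to I_C\to0 .
\end{equation}

The next lemma is a special case of the fact that retract rationality descends
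along a map whose generic fiber has dense rational points; see
\cite{SaltmanRetract,Reichstein}.

\begin{lem}\label{lem:sandwich}
Let $\FF\subseteq\EE\subseteq\EE'\subseteq\EE''$ be fields. If $\EE'/\FF$ and
$\EE''/\EE$ are rational, then $\EE/\FF$ is retract rational.
\end{lem}

\begin{proof}
Write $\EE'=\FF(x_1,\dots,x_d)$ and $\EE''=\EE(y_1,\dots,y_l)$. As a subfield of
$\EE'$, the field $\EE$ is finitely generated. So $\EE=\Frac S_0$ for a finitely
generated $\FF$-algebra $S_0$, which lies in $T=\FF[x_1,\dots,x_d][s^{-1}]$ for
some polynomial $s\neq0$. The elements $x_1,\dots,x_d,s^{-1}$ are rational
functions of the $y_j$ over the infinite field $\EE$, so they are all defined at
some point of $\EE^l$. Evaluation at this point is a homomorphism
$\pi\colon T\to\EE$ that is the identity on $S_0$. Choose $0\neq a\in S_0$ with
$\pi(T)\subseteq S_0[a^{-1}]$. Since $\pi(a)=a$, the identity map of
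$S_0[a^{-1}]$ factors through $T[a^{-1}]$. This ring is again a polynomial ring
with one element inverted.
\end{proof}

We need Schanuel's lemma in a form that does not assume projectivity. Its
hypothesis holds automatically for two surjections from free modules.

\begin{lem}\label{lem:schanuel}
If the $\ZZ G$-homomorphisms $f\colon P\to N$ and $f'\colon P'\to N$ factor
through each other, then $\ker f\oplus P'\cong\ker f'\oplus P$.
\end{lem}

\begin{proof}
Write $f'=f\varphi'$. The projection $P\times_NP'\to P'$ has kernel $\ker f$ and
has the section $p'\mapsto(\varphi'(p'),p')$. Thus
$P\times_NP'\cong\ker f\oplus P'$, and the situation is symmetric.
\end{proof}

A lattice is \emph{invertible} if it is a direct summand of a permutation
lattice. The following is the usual transfer argument; compare
\cite[Lemma 1.4]{EM75}.

\begin{lem}\label{lem:invertible}
Let $N$ be a $G$-lattice.
\begin{enumerate}
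\item If $N$ is invertible over a subgroup $C$, then multiplication by $[G:C]$
on $N$ factors through an invertible $G$-lattice.
\item If the multiplications by two coprime integers on $N$ factor through
invertible lattices, then $N$ is invertible.
\item $N$ embeds in a permutation lattice.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the maps $N\to\ZZ G\otimes_{\ZZ C}N\to N$ given by
$u\mapsto\sum_{gC}g\otimes g^{-1}u$ and $g\otimes u\mapsto gu$. Their composite
is multiplication by $[G:C]$, and induction preserves invertibility. This proves
(1). For $C=1$ the middle term is free and the first map is injective, which
proves (3). In (2), the identity of $N$ is an integer combination of the two
multiplications, so it factors through the direct sum of the two lattices.
\end{proof}

\section{$G$-sets of coprime sizes}\label{sec:coprime}

The idea is to reduce the augmentation of $\ZZ X$ modulo $|X|$. This only adds a
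trivial summand to the kernel, and it makes the Chinese remainder theorem
available.

\begin{prop}\label{prop:key}
Let $X$ and $Y$ be nonempty finite $G$-sets of coprime sizes $n$ and $m$. Then
\eqref{eq:key} holds. Consequently
\[
\FF_G(I_{X\times Y})\approx\FF_G(I_X\oplus I_Y).
\]
\end{prop}

\begin{proof}
The $G$-invariant element $\sum_{x\in X}x$ has augmentation $n$, so
\[
\ker\bigl(\varepsilon\colon\ZZ X\to\ZZ/n\bigr)
=I_X\oplus\ZZ\sum_{x\in X}x\;\cong\;I_X\oplus\ZZ .
\]
The same holds for $Y$ modulo $m$, and for $X\times Y$ modulo $nm$. Put
$N=\ZZ/n\oplus\ZZ/m\cong\ZZ/nm$, and define
\begin{align*}
f&\colon\ZZ[X\times Y]\to N, & f(u)&=(\varepsilon(u),\varepsilon(u)),\\
f'&\colon\ZZ X\oplus\ZZ Y\to N, & f'(u,u')&=(\varepsilon(u),\varepsilon(u')).
\end{align*}
Their kernels are $I_{X\times Y}\oplus\ZZ$ and $I_X\oplus I_Y\oplus\ZZ^2$.

We have $f=f'\varphi$, where $\varphi$ sends the basis element $(x,y)$ to $x+y$.
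In the other direction, choose integers with $\alpha n+\beta m=1$ and set
\[
\varphi'(x)=\beta\sum_{y\in Y}(x,y),\qquad
\varphi'(y)=\alpha\sum_{x\in X}(x,y).
\]
Both $\varphi$ and $\varphi'$ are $G$-equivariant. In $N$ we have
$f\varphi'(x)=(\beta m,\beta m)=(1,0)$ and
$f\varphi'(y)=(\alpha n,\alpha n)=(0,1)$, so $f'=f\varphi'$. Lemma
\ref{lem:schanuel} now gives \eqref{eq:key}, and Lemma \ref{lem:choices} gives
the stable isomorphism.
\end{proof}

\section{The center for semidirect and direct products}\label{sec:center}

\subsection{Groups with cyclic Sylow subgroups}

We show that two lattices are invertible and then adjoin their complements. The
second lattice, $J$, is familiar from work on Noether's problem; see
\cite{Swan,KangZhou}.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Write $A=C_n$, $B=C_m$ and $M=M_G$.

\emph{The lattice $M$.} Let $C$ be either $A$ or $B$. Both $P_G$ and $\ZZ G$ are
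free over $\ZZ C$. Lemma \ref{lem:schanuel}, applied to the two augmentations,
gives $I_G\oplus\ZZ C\cong I_C\oplus\ZZ G$ as $C$-lattices. By \eqref{eq:flows}
and \eqref{eq:cyclic}, this lattice is a quotient of $P_G\oplus\ZZ C$ with kernel
$M$, and of $\ZZ C\oplus\ZZ G$ with kernel $\ZZ$. A second application gives
\[
M\oplus\ZZ C\oplus\ZZ G\cong\ZZ\oplus P_G\oplus\ZZ C .
\]
So $M$ is invertible over $A$ and over $B$. These subgroups have coprime
indices, so by Lemma \ref{lem:invertible} there is a $G$-lattice $M'$ such that
$M\oplus M'$ is a permutation lattice.

\emph{The lattice $J$.} Choose faithful characters $\chi\colon A\to\FF^\times$
and $\psi\colon B\to\FF^\times$. Let $G$ act on $\LL=\FF(t,z_b\mid b\in B)$ by
\[
a(t)=t,\quad a(z_b)=\chi(b^{-1}ab)z_b,\qquad
b'(t)=\psi(b')t,\quad b'(z_b)=z_{b'b}
\]
for $a\in A$ and $b'\in B$. These variables are linear, spanning
$\psi\oplus\operatorname{Ind}_A^G\chi$, and the action is faithful. The Laurent
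monomials in the $z_b$ form the $B$-lattice $\ZZ B$, and $A$ multiplies each of
them by a character. Hence $\LL^A=\FF(t)(J)$, where $J\subseteq\ZZ B$ is the
$B$-sublattice of $A$-invariant monomials. Since $n\ZZ B\subseteq J$,
multiplication by $n$ on $J$ factors through $\ZZ B$. Multiplication by $m$
factors through an invertible $B$-lattice, by Lemma \ref{lem:invertible}(1) for
the trivial subgroup. So there is a $B$-lattice $J'$ such that $J\oplus J'$ is a
permutation lattice. Let $G$ act on $J'$ through $G/A\cong B$.

\emph{Conclusion.} Embed $M'\oplus J'$ in a permutation $G$-lattice $Q$, and
consider the fields
\[
\EE=\FF(M)^G\;\subseteq\;\EE'=\LL(M\oplus M'\oplus J')^G
\;\subseteq\;\EE''=\LL(M\oplus Q)^G .
\]
We apply Lemma \ref{lem:descent} three times. First, $\EE'$ is rational over
$\LL(J')^G$, because $M\oplus M'$ is a permutation lattice. Second,
$\LL(J')^G=\FF(t)(J\oplus J')^B$ is rational over $\FF(t)^B=\FF(t^m)$. Thus
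$\EE'/\FF$ is rational. Third, $\EE''/\EE$ is rational, because $G$ is faithful
on $\FF(M)$ and $\LL(M\oplus Q)$ is obtained from $\FF(M)$ by adjoining linear
variables. By Lemma \ref{lem:sandwich}, $\EE\cong\FF(G)$ is retract rational.
\end{proof}

\subsection{Semidirect products with a cyclic group}

Theorem \ref{thm:main}(2) is the case $A=C_n$ of the following statement.

\begin{thm}\label{thm:kernel}
Let $G=A\rtimes B$, where $B$ is cyclic of order $m$ and $A$ is any finite group
of order prime to $m$. Suppose that $\FF$ contains a primitive $m$-th root of
unity. Let $K$ be the kernel of the action of $B$ on $A$, and put $\bar G=G/K$
and $X=G/B$. Then
\[
\FF(G)\approx\FF_{\bar G}(I_X)\approx\FF(\bar G).
\]
\end{thm}

\begin{proof}
The group $K$ is normal in $G$ and lies in $B$, so it acts trivially on $X$.
Choose an exact sequence $0\to M\to P\to I_X\to0$ of $\bar G$-lattices with $P$
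a permutation lattice and $M$ faithful. Let $t$ be a variable on which $G$ acts
by a character with kernel $A$. Since $A\cap K=1$, the group $G$ is faithful on
$\FF(M)(t)$.

Put $Y=G/A$. The map $g\mapsto(gB,gA)$ identifies the $G$-set $G$ with
$X\times Y$, and $|X|=|A|$ is prime to $|Y|=m$. As $Y$ is a cyclic group,
\eqref{eq:cyclic} gives a surjection $P\oplus\ZZ Y\to I_X\oplus I_Y$ with kernel
$M\oplus\ZZ$. Hence
\[
\FF(G)\approx\FF_G(I_X\oplus I_Y)\approx\FF(M\oplus\ZZ)(t)^G
=\FF(M\oplus\ZZ)\bigl(t^{|K|}\bigr)^{\bar G}\approx\FF(M)^{\bar G}.
\]
The first two steps are Proposition \ref{prop:key} and Lemma \ref{lem:choices}.
The third holds because $K$ fixes $\FF(M\oplus\ZZ)$ and acts on $t$ by a
faithful character. The last is Lemma \ref{lem:descent}. Thus
$\FF(G)\approx\FF_{\bar G}(I_X)$.

The group $\bar G=A\rtimes(B/K)$ satisfies the same hypotheses, with trivial
kernel and the same set $X$. So the same argument gives
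$\FF(\bar G)\approx\FF_{\bar G}(I_X)$.
\end{proof}

In \cite{David}, Corollary \ref{cor:dihedral} is deduced from Snider's theorem
on dihedral groups. It also has a direct proof; a similar presentation of $I_X$
appears in \cite{HY}.

\begin{proof}[Proof of Corollary \ref{cor:dihedral}]
By Theorem \ref{thm:kernel}, $\FF(G)\approx\FF_{\bar G}(I_X)$. If $n=1$, then
$\bar G$ is trivial and we are done. Otherwise $\bar G$ is dihedral and $X$ is
the vertex set of a regular $n$-gon, with $n$ odd. Subdivide each side at its
midpoint, and direct the two halves toward the midpoint. Each midpoint is
opposite a vertex, so the new vertex set is $X\sqcup X$. The permutation lattice
on the $2n$ edges maps onto $I_{X\sqcup X}\cong I_X\oplus\ZZ X$. The kernel is
generated by the flow around the polygon, which is fixed by rotations and
negated by reflections.

Let $z$ be the monomial of this flow. Let a generating rotation act on variables
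$v_1,v_2$ by $\operatorname{diag}(\zeta,\zeta^{-1})$, where $\zeta$ is a
primitive $n$-th root of unity, and let a reflection interchange them. Lemma
\ref{lem:choices} gives $\FF(G)\approx\FF(z,v_1,v_2)^{\bar G}$. The variable
$(z-1)/(z+1)$ is linear, so by Lemma \ref{lem:descent} this field is rational
over $\FF(v_1,v_2)^{\bar G}=\FF(v_1v_2,\,v_1^n+v_2^n)$.
\end{proof}

\subsection{Direct products of groups of coprime orders}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Let $G=H\times K$ act on $X=H$ and on $Y=K$ through the two projections. Then
$X\times Y$ is the $G$-set $G$. The surjection $P_H\oplus P_K\to I_H\oplus I_K$
has kernel $M_H\oplus M_K$, which is a faithful $G$-lattice. By Proposition
\ref{prop:key} and Lemma \ref{lem:choices},
\[
\FF(G)\approx\FF(M_H\oplus M_K)^{H\times K}
=\Frac\bigl(\FF[M_H]^H\otimes_\FF\FF[M_K]^K\bigr).
\]
By Proposition \ref{prop:center}, the right side is the fraction field of
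$\FF(H)\otimes_\FF\FF(K)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:klein}]
We have $C_2\times C_{2n}\cong(C_2\times C_2)\times C_n$. The field
$\FF(C_2\times C_2)$ is stably rational by Snider's theorem \cite{Snider}, and
$\FF(C_n)$ is stably rational by Theorem \ref{thm:kernel} with $A=1$. Now apply
Theorem \ref{thm:product}.
\end{proof}

\end{document}
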